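# THETA FORMULAS FOR CONFORMAL CHARACTERS WITHOUT A COMPUTER

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Eholzer and Skoruppa expressed the conformal characters of five rational models of $\mathcal W$-algebras by theta series of quaternion orders, relying on a computer calculation. We give an elementary proof which can be checked by hand and needs no dimension formula. For four of the models it yields the spherical polynomial in closed form. We also correct two details of the original formulation.

## Contents

1. Introduction
2. The five special rational models
3. The representations $\rho_l$ and their realization by theta series
4. Theta formulas for the conformal characters
5. Comparison to the original formulation and to other work

## 1. Introduction

The conformal characters of certain rational models of $\mathcal W$-algebras are determined, up to scalars, by a short list of modular properties [E-S1]. For five such models Eholzer and Skoruppa [E-S2] constructed functions with these properties. Their main theorem states that a single lattice in a definite quaternion algebra, weighted by a suitable spherical polynomial, gives a nonzero theta series vanishing to a prescribed high order. The required functions are the components of this series divided by a power of $\eta$.

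Their proof takes the dimension of a space of vector valued modular forms from a trace formula, and checks by computer that the theta series span this space. One must also know that the space contains a form of the required order. The hardest model is $\mathcal W(2,8)$. There an 81-dimensional space of polynomials has to map onto a 17-dimensional space of forms, on which 17 vanishing conditions have to be linearly dependent.

This note proves the theorem directly, together with the spanning statement and the dimensions.

- Uniqueness follows from the valence formula, in the same way for all five models.
- For four models we write down a polynomial which vanishes on every nonzero lattice vector that is too short.
- For $\mathcal W(2,8)$ the 17 conditions are dependent because of one explicit theta series of weight 4 and the absence of cusp forms of weight 14. Seventeen independent theta series are found by reduction modulo 23, where the problem becomes triangular. No determinant of size greater than 3 occurs.

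We use only the classical transformation law of theta series and basic facts on scalar modular forms and maximal orders. No result of [E-S1] or [E-S2] enters the proof.

Two details of the statement in [E-S2] need correction. For $\mathcal W(2,6)$ a prime ideal must be replaced by its conjugate. Moreover, the theta series depend on an auxiliary element $c_0$, whose choice is treated there as immaterial. For $\mathcal W(2,4)$ the theorem is false with $c_0=1$, so we specify how to choose $c_0$.

Section 2 lists the data of the models. Section 3 introduces the theta series and proves two lemmas on the spaces containing them. The theorem is stated and proved in Section 4. In Section 5 we justify the two corrections and discuss related work.

**Notation.** We put $\mathrm e(x)=e^{2\pi ix}$, $q^a=\mathrm e(a\tau)$ and $\omega=(-1+\sqrt{-3})/2$. The group $\Gamma=\mathrm{SL}(2,\mathbb Z)$ has generators $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The symbols $\Gamma(n)$, $\Gamma_0(n)$, $|_k$ and $\eta$ have their usual meaning. For a matrix representation $\rho$ of $\Gamma$, the space $M_k(\rho)$ consists of the holomorphic vector valued functions $F$ on the upper half plane, bounded at infinity, with $F|_kg=\rho(g)F$ for all $g\in\Gamma$. A *spherical* polynomial is a homogeneous complex polynomial killed by the Laplacian of the quadratic form at hand.

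## 2. The five special rational models

A model enters only through its central charge $c$ and its set $H_c$ of conformal dimensions. We put $\tilde c=c-24\min H_c$. The table also attaches to each model a prime $l\equiv-1 \bmod 3$, a weight $k$ and an integer $m<l$.

Table 1: Data of the five models

| type | $c$ | $l$ | $k$ | $m$ | $l\cdot H_c$ |
|---|---|---|---|---|---|
| $\mathcal W_{G_2}(2,1^{14})$ | $-\frac85$ | 5 | 4 | 1 | $\{0,-1,1,2\}$ |
| $\mathcal W_{F_4}(2,1^{26})$ | $\frac45$ | 5 | 10 | 3 | $\{0,-1,2,3\}$ |
| $\mathcal W(2,4)$ | $-\frac{444}{11}$ | 11 | 6 | 5 | $-\{0,9,10,12,14,15,16,17,18,19\}$ |
| $\mathcal W(2,6)$ | $-\frac{1420}{17}$ | 17 | 2 | 2 | $-\{0,27,30,37,39,46,48,49,50,52,53,55,57,58,59,60\}$ |
| $\mathcal W(2,8)$ | $-\frac{3164}{23}$ | 23 | 10 | 18 | $-\{0,54,67,81,91,94,98,103,111,112,116,118,119,120,122,124,125,129,130,131,132,133\}$ |

One reads off that
$$\delta:=\frac ml=\frac k{12}-\frac{\tilde c}{24},$$
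and that $r(h)=m+l(h-\min H_c)\bmod l$ defines a bijection from $H_c$ onto $\mathbb F_l^*$. The aim is to construct functions $\xi_h$ $(h\in H_c)$ with the following properties.

**Properties of conformal characters.**

1. Each $\xi_h$ is a nonzero modular function on a congruence subgroup, holomorphic in the upper half plane.
2. The span of the $\xi_h$ is stable under $\Gamma$.
3. $\xi_h=\mathcal O(q^{-\tilde c/24})$.
4. $q^{c/24-h}\xi_h$ has period 1.
5. All Fourier coefficients of $\xi_h$ are rational.

## 3. The representations $\rho_l$ and their realization by theta series

Let $l$ be one of the primes of Table 1. Let $K=\mathbb Q(j)$ with $j^2=-l$, let $\mathfrak o$ be its ring of integers, and let $\mathfrak p=3\mathfrak o+(1+j)\mathfrak o$, so that $\mathfrak p\bar{\mathfrak p}=3\mathfrak o$. Following [E-S2] we consider the quaternion algebra
$$V=K+Ku,\qquad u^2=-\tfrac13,\quad uj=-ju,$$
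with reduced norm $\mathrm n$ and reduced trace $\operatorname{tr}$, and the lattice
$$\mathfrak O=\mathfrak o+\mathfrak pv,\qquad v=u\quad(l=11,23),\qquad v=\tfrac{1+u}2\quad(l=5,17).$$

This lattice is a ring. For $v=u$ that is clear. Otherwise use $v\gamma=\bar\gamma v+\frac12(\gamma-\bar\gamma)$ and $\beta v\gamma v=\frac12\beta(\gamma+\bar\gamma)v-\frac13\beta\bar\gamma$ for $\beta,\gamma\in K$. Projecting orthogonally onto $Ku$, one finds that the Gram determinant of $\operatorname{tr}(x\bar y)$ on $\mathfrak O$ is $l^2$. Hence $\mathfrak O$ is a maximal order, split at all primes other than $l$ (cf. [V]).

Let $I$ be one of the left ideals $\mathfrak O$ and $\mathfrak O\bar{\mathfrak p}$, and let $N=1$ or $3$ be its norm. The form $\mathrm n/N$ is integral on $I$ and again has determinant $l^2$.

We embed $\mathbb Q(u)$ in $\mathbb C$ by $3u=\sqrt{-3}$ and write quaternions as
$$x=z+wj,\qquad z,w\in\mathbb Q(u),\qquad \mathrm n(x)=|z|^2+l|w|^2 .$$
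For $x\in\mathfrak O$ both coordinates lie in $A=\mathbb Z[\frac16,\omega]$. The ring $\mathbb F=A/lA$ is a field with $l^2$ elements, in which $\bar z=z^l$. The ring homomorphism $x\mapsto z\bmod l$ maps $I$ onto $\mathbb F$, because $I$ contains $3$ and $9u$. It kills the sublattice $jI$, of index $l^2$, so it identifies $I/jI$ with $\mathbb F$.

Let $\chi$ be the cubic character of $\mathbb F^*$ with $\chi(z)\equiv z^{(l^2-1)/3}\bmod l$. Put $\chi(0)=0$ and $\chi(x)=\chi(z)$. Since $3\nmid l-1$, we have $\chi(z)=1$ whenever $z^2\in\mathbb F_l^*$, and $\chi(\bar z)=\bar\chi(z)$. Since $\chi(z/\bar z)=\chi(z)^2$, the character is nontrivial on the elements of norm 1.

Let $\mathbf e_r$ $(r\in\mathbb F_l^*)$ be the standard basis of $\mathbb C^{l-1}$, and put $\mathbf e_0=0$. For a spherical polynomial $p$ on $V$ of even degree $\nu$ we set
$$\vartheta(I,p)=\sum_{x\in I}\chi(x)\,p(x)\,q^{\mathrm n(x)/Nl}\,\mathbf e_{\mathrm n(x)/N}.$$

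Choose $c_0\in I$ with $\mathrm n(c_0)\equiv N\bmod l$, and let $\pi(x)\in\mathbb F$ be the quotient of the images of $x$ and $c_0$. Then $\pi(x)\overline{\pi(x)}\equiv\mathrm n(x)/N$. We put $\varepsilon=\chi(c_0)$. Each cube root of unity occurs as $\varepsilon$ for a suitable $c_0$.

We recall the classical transformation law ([Sch, Ch. IX], [N, Satz 1, 2]). Let $Q$ be a positive definite integral quadratic form on a lattice $L$ of rank 4, with bilinear form $b$ and dual lattice $L^\sharp$. For a function $f$ on $L^\sharp/L$ put $\theta_f=\sum_{x\in L^\sharp}f(x)p(x)q^{Q(x)}$. Then
$$\theta_f|_{\nu+2}S=\theta_{\hat f},\qquad \hat f(x)=-[L^\sharp:L]^{-1/2}\sum_{y\in L^\sharp/L}\mathrm e(-b(x,y))f(y).$$
The operators $f\mapsto\hat f$ for $S$ and $f\mapsto \mathrm e(Q)f$ for $T$ define an action of $\Gamma$. This action is trivial on $\Gamma(l)$ if $lQ(L^\sharp)\subset\mathbb Z$.

**Lemma (Modularity).** *There is a representation $\rho_l$ of $\Gamma/\Gamma(l)$ with*
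$$\rho_l(T)=\operatorname{diag}(\mathrm e(r/l)),\qquad\rho_l(S)=(\mu(rs))_{r,s\in\mathbb F_l^*},\qquad \mu(r)=-\frac1l\sum_{z\in\mathbb F,\ z\bar z=r}\chi(z)\,\mathrm e\Big(\frac{z+\bar z}l\Big).$$
*It satisfies $\rho_l(S)^2=1$, and $\vartheta(I,p)\in M_{\nu+2}(\rho_l)$.*

*Proof.* Take $L=jI$ and $Q=\mathrm n/Nl$. This lattice is isometric to $(I,\mathrm n/N)$, so $[L^\sharp:L]=l^2$. Traces of elements of $j\mathfrak O$ are divisible by $l$. Hence $I\subset L^\sharp$, and so $I=L^\sharp$. Thus $\pi$ identifies $(L^\sharp/L,Q)$ with $(\mathbb F,z\bar z/l)$.

Let $\chi_r$ equal $\chi$ on the elements of norm $r$ and vanish elsewhere. The substitution $y=-z/\bar x$ gives $\hat\chi_r=\sum_s\mu(rs)\chi_s$. As the $\chi_r$ are even, applying the transform twice returns $\chi_r$. Finally, $\vartheta(I,p)$ has the components $\varepsilon\theta_{\chi_r}$. □

Every $F=(F_r)\in M_k(\rho_l)$ has an expansion
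$$F=\sum_{n\ge1,\ l\nmid n}a_n(F)\,q^{n/l}\,\mathbf e_n .$$
For $F=\vartheta(I,p)$ the coefficient $a_n$ is the sum of $\chi(x)p(x)$ over the $x\in I$ of norm $nN$.

**Lemma (Order of vanishing).** *Let $l,k,m$ be as in Table 1, and let $F\in M_k(\rho_l)$ be nonzero. Then all components of $F$ are nonzero, and $a_1(F),\dots,a_m(F)$ do not all vanish.*

*Proof.* Write $-l\mu(r)=\sum_{t\bmod l}b_t\,\mathrm e(t/l)$, where $b_t$ is the sum of $\chi(z)$ over the $z$ of norm $r$ and trace $t$. If such a $z$ exists, then $b_t\in\{1,2,-1\}$, and otherwise $b_t=0$. Also $\sum_t b_t=0$. So the integers $b_t$ are not all equal, whence $\mu(r)\ne0$. If some $F_r$ were zero, then $\sum_s\mu(rs)F_s=F_r|_kS=0$. This would force $F=0$, since no two components have an exponent in common.

Modulo $l$ the group $\Gamma_0(l)$ normalizes $\langle T\rangle$, so it permutes the eigenlines of $\rho_l(T)$. Therefore $f=\prod_rF_r$ is a nonzero modular form of weight $(l-1)k$ on $\Gamma_0(l)$, with a character of finite order. The valence formula gives
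$$\operatorname{ord}_qf+l\operatorname{ord}_q(f|S)\le (l^2-1)k/12 .$$

Suppose that $a_1=\dots=a_m=0$. The leading exponents of the $F_r$ are then numbers $n/l$ with $n>m$, one for each nonzero class of $n$ modulo $l$. Each $F_r|_kS$ is $\mathcal O(q^{(m+1)/l})$. Hence the left side is at least
$$\tfrac12(l-1)+m+(l-1)(m+1).$$
For the five models this equals $11,21,70,58,447$. The right side equals $8,20,60,48,440$, a contradiction. □

**Lemma (Pairing).** *For $F\in M_{10}(\rho_l)$ and $H\in M_4(\rho_l)$ one has*
$$\sum_{n=1}^{l-1}a_n(F)\,a_{l-n}(H)=0 .$$

*Proof.* The matrix $\rho_l(S)$ is a symmetric involution which commutes with the permutation $r\mapsto-r$. Hence $\sum_rF_rH_{-r}$ is a cusp form of weight 14 on $\Gamma$, and so it is zero. The displayed sum is its coefficient of $q$. □

## 4. Theta formulas for the conformal characters

The series used in [E-S2] are
$$\theta(\tau;I,p)=\sum_{x\in I}(\chi+\bar\chi)(\pi(x))\,p(x)\,q^{\mathrm n(x)/Nl}\,\mathbf e_{\mathrm n(x)/N}.$$
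The isometry $\sigma(x)=jxj^{-1}=\bar z+\bar wj$ preserves $I$ and interchanges $\chi$ and $\bar\chi$. Therefore
$$\theta(\tau;I,p)=\vartheta(I,\ \bar\varepsilon p+\varepsilon\,p\circ\sigma).\tag{1}$$
The map $p\mapsto\bar\varepsilon p+\varepsilon\,p\circ\sigma$ has the eigenvalues $\bar\varepsilon\pm\varepsilon$. For $\varepsilon\ne1$ it is invertible, so the series $\theta$ and the series $\vartheta$ then fill the same space.

**Theorem (Theta formulas for conformal characters).** *Let $l,k,\delta$ belong to one of the five models. Let $I=\mathfrak O$ for $l\ne17$ and $I=\mathfrak O\bar{\mathfrak p}$ for $l=17$. For $l=5,17$ let $c_0$ be arbitrary, and for $l=11,23$ choose it with $\chi(c_0)\neq1$.*

*(1) There is a spherical polynomial $p$ of degree $k-2$ such that $\theta(\tau;I,p)\ne0$ and $\theta(\tau;I,p)=\mathcal O(q^\delta)$.*

*(2) For every such $p$ there is a constant $\kappa\ne0$ such that $\kappa\theta(\tau;I,p)$ has Fourier coefficients in $\mathbb Z^{l-1}$. The components of $\kappa\eta^{-2k}\theta(\tau;I,p)$ have the five properties of §2.*

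*(3) The spaces $M_k(\rho_l)$ have the dimensions $1,3,5,2,17$, in the order of Table 1. They are spanned by the $\theta(\tau;I,p)$ with $p$ spherical of degree $k-2$, together with $\theta(\tau;\mathfrak O,1)$ if $l=17$.*

For the last model we need the following lemma, which is proved in the Appendix to this section.

**Lemma (Rank).** *For $l=23$ the series $\vartheta(\mathfrak O,p)$ with $\deg p=8$ span a space of dimension at least 17.*

*Proof of the theorem.* We prove (1) and (3) case by case. By the lemma on the order of vanishing, $\dim M_k(\rho_l)\le m$. For the first four models it is therefore enough to find theta series whose first nonzero coefficients are $a_1,a_2,\dots,a_m$, respectively.

For $l=5,17$ write $x=u(Z+Wj)$. The basis $1,\ j,\ 3v,\ (1+j)v$ of $\mathfrak O$ has the coordinates $(-\sqrt{-3},0)$, $(0,-\sqrt{-3})$, $(-3\omega,0)$, $(-\omega,\bar\omega)$. Hence
$$\mathfrak O=\{(Z,W)\in\mathbb Z[\omega]^2:\ Z+W\equiv0\bmod\sqrt{-3}\},\qquad 3\,\mathrm n(x)=|Z|^2+l|W|^2,\qquad\chi(x)=\chi(Z).$$

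*The case $l=5$.* Here $\chi(\omega)=\omega^2$. With $a,b$ running modulo 3, the elements of norm at most 3 are

- norm 1: $\pm(\sqrt{-3}\,\omega^a,0)$;
- norm 2: $\pm(\omega^a,-\omega^b)$;
- norm 3: $\pm(3\omega^a,0)$ and $\pm(2\omega^a,\omega^b)$.

Let $p$ be homogeneous of even degree, and equal to $\bar Z^2$ times a polynomial in $\bar Z^3$ and $W^3$. Then $p$ is spherical, and $\chi p$ does not depend on $a$ and $b$. The substitution $x\mapsto\omega x$ multiplies $\chi\cdot(p\circ\sigma)$ by $\omega$. Hence $\vartheta(\mathfrak O,p\circ\sigma)=0$, and $\theta(\tau;\mathfrak O,p)=\bar\varepsilon\,\vartheta(\mathfrak O,p)$ for every $c_0$.

For $k=4$ take $p=\bar Z^2$. Then $\vartheta$ has $a_1=-18$. For $k=10$ take
$$\bar Z^8,\qquad\bar Z^2W^6,\qquad p=\bar Z^2W^3(\bar Z^3+W^3).$$
The first nonzero coefficients of $\vartheta$ are $a_1=6\cdot81$, $a_2=18$ and $a_3=18\cdot36$, respectively.

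*The case $l=17$.* Here $p=1$ and $\chi(\omega)=1$. By formula (1), $\theta=(\varepsilon+\bar\varepsilon)\vartheta$ is a nonzero multiple of $\vartheta$. The six units of $\mathfrak O$ give $a_1=6$ for $\vartheta(\mathfrak O,1)$.

An element $x\in\mathfrak O$ lies in $\mathfrak O\bar{\mathfrak p}$ if and only if $x\mathfrak p\subset3\mathfrak O$. Since $x(1+j)$ has the coordinates $(Z-17W,Z+W)$, this means $Z+W\equiv0\bmod3\sqrt{-3}$. The nonzero solutions with $|Z|^2+17|W|^2\le18$ are $\pm(\omega^a,-\omega^a)$, of norm 6. Thus $\vartheta(\mathfrak O\bar{\mathfrak p},1)$ has $a_1=0$ and $a_2=6$.

In the two remaining cases $\varepsilon\neq1$, so by formula (1) we may work with $\vartheta$ in place of $\theta$.

*The case $l=11$.* The ideal $\mathfrak p$ is generated by $(1+j)/2$. So $\mathfrak O=\mathfrak o+\mathfrak oi$, where $i=(1+j)u/2$ satisfies $i^2=-1$ and $ij=-ji$. Its elements are
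$$x=\tfrac12(Z+Wj),\qquad Z,W\in\mathbb Z[i],\quad Z\equiv W\bmod2,\qquad4\,\mathrm n(x)=|Z|^2+11|W|^2 .$$
We have $\chi(x)=\chi(Z)$ and $\chi(i)=\chi(1+i)=1$. On the other hand $\chi(2+i)\ne1$, because $(2+i)^4=-7+24i$ does not reduce into $\mathbb F_{11}$. Up to left multiplication by powers of $i$, the pairs $(Z,W)$ of norm at most 5 are:

| norm 1 | norm 2 | norm 3 | norm 4 | norm 5 |
|---|---|---|---|---|
| $(2,0)$ | $(2+2i,0)$ | $(\pm1,1)$ | $(4,0)$, $(\pm1\pm2i,1)$ | $(4\pm2i,0)$, $(\pm3,1)$ |

Regard $Z,W$ as complex coordinates. The polynomial
$$p=\operatorname{Im}(Z^4+6Z^2W^2)$$
is spherical and invariant under $x\mapsto ix$. It vanishes on all listed pairs except $(4\pm2i,0)$, where it equals $\pm384$. Hence
$$a_1=\dots=a_4=0,\qquad a_5=1536\,(\chi(2+i)-\bar\chi(2+i))\ne0 .$$
The same list shows that the spherical polynomials
$$Z^4,\qquad Z^4-|Z|^4+44|ZW|^2-121|W|^4,\qquad W^4,\qquad\operatorname{Im}(Z^2W^2)$$
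give series beginning with $a_1,a_2,a_3,a_4$, respectively.

*The case $l=23$.* The lattice $\mathfrak pu$ has the basis $\beta_2=(1+j)u/2$, $\beta_3=3u$. We write the elements of $\mathfrak O$ as $x=\alpha+\beta$, with $\alpha=x_0+x_1j\in\mathfrak o$ and $\beta=X\beta_2+Y\beta_3$. Then
$$\mathrm n(x)=x_0^2+23x_1^2+2X^2+XY+3Y^2,\qquad z=x_0+\tfrac12(X+6Y)u,\qquad w=x_1-\tfrac12Xu .$$
Up to sign, the nonzero $\alpha$ and $\beta$ of norm at most 10 are
$$\begin{aligned}\alpha&=1,\ 2,\ \tfrac{1\pm j}2,\ \tfrac{3\pm j}2,\ 3&&(\text{norms }1,4,6,8,9),\\ \beta&=\beta_2,\ \beta_3,\ \beta_4,\ \beta_6,\ 2\beta_2,\ \beta_9&&(\text{norms }2,3,4,6,8,9),\end{aligned}\tag{2}$$
where $\beta_4=\beta_3-\beta_2$, $\beta_6=\beta_2+\beta_3$ and $\beta_9=2\beta_2-\beta_3$.

We need two values of $\chi(z)\equiv(\bar z/z)^8$. For $1+\beta_3=-2\bar\omega$ we get $\omega$. For $1+\beta_4$ we have $\bar z/z\equiv4-8\sqrt{-3}$, with successive squares $8+5\sqrt{-3}$, $-11+11\sqrt{-3}$ and $\bar\omega$. Thus
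$$\chi(1\pm\beta_3)=\omega^{\pm1},\qquad\chi(1\pm\beta_4)=\omega^{\mp1}.$$

The Laplacian is proportional to $23\partial_{x_0}^2+\partial_{x_1}^2+12\partial_X^2-4\partial_X\partial_Y+8\partial_Y^2$. So we may form
$$H=\vartheta\Big(\mathfrak O,\ XY+\frac{x_0Y}{\sqrt{-3}}+2x_1^2\Big)\in M_4(\rho_{23}).$$
Up to sign, the elements of norm at most 6 on which this polynomial is nonzero are $\beta_4$ and $1\pm\beta_3$ (norm 4), $1\pm\beta_4$ (norm 5), and $\beta_6$ and $(1\pm j)/2$ (norm 6). Hence $H$ has $a_1=a_2=a_3=0$, and
$$\frac{a_4}2=-1+\frac{\omega-\bar\omega}{\sqrt{-3}}=0,\qquad\frac{a_5}2=-(\omega+\bar\omega)+\frac{\bar\omega-\omega}{\sqrt{-3}}=0,\qquad\frac{a_6}2=1+\frac12+\frac12=2 .$$

By the pairing lemma, the functional $a_{17}$ on $M_{10}(\rho_{23})$ is now a linear combination of $a_1,\dots,a_{16}$. By the lemma on the order of vanishing, the map
$$M_{10}(\rho_{23})\to\mathbb C^{17},\qquad F\mapsto(a_1,\dots,a_{16},a_{18})$$
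is therefore injective. The rank lemma shows that it is bijective and that every $F$ is a theta series. This is (3), and the preimage of $(0,\dots,0,1)$ gives (1).

*Proof of (2).* Here we argue as in [E-S2]. The Laplacian is defined over $\mathbb Q$, so the spherical polynomials of degree $k-2$ have a basis taking integer values on $\mathfrak O$. Since $\chi+\bar\chi$ is integer valued, part (3) shows that $M_k(\rho_l)$ has a basis with integral Fourier coefficients. In this basis the equations $a_1=\dots=a_{m-1}=0$ have integer coefficients. Their solution space is one-dimensional, by part (1) and the lemma on the order of vanishing. It is therefore spanned by a form with integral coefficients, which gives $\kappa$.

Let $\xi_h$ be the component of $\kappa\eta^{-2k}\theta(\tau;I,p)$ with index $r(h)$. It is nonzero by the same lemma. The function $\eta^2$ has no zeros in the upper half plane, lies in $q^{1/12}(1+q\mathbb Z[[q]])$, and has weight 1 with a character of $\Gamma$ trivial on $\Gamma(12)$. This gives properties 1, 2 and 5. Properties 3 and 4 follow from $\delta-k/12=-\tilde c/24$ and $r(h)/l-k/12\equiv h-c/24\bmod\mathbb Z$. □

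**Appendix.**

*Proof of the rank lemma.* We reduce modulo 23 and exhibit 17 independent sequences of coefficients. Thirteen are independent on the powers of 2. The other four vanish there and are independent on $\{3,5,7,10\}$.

*Step 1: reduction modulo 23.* Let $x=z+wj$ with $z,w\in A$ and $z\not\equiv0 \bmod 23$. We attach to $x$ the affine map $g_x(s)=(zs+w)/\bar z$ over $\mathbb F$. Then $g_{xx'}=g_x\circ g_{x'}$, and $g_x$ is the identity for rational $x$. Let $R(x)_{de}$ be the coefficient of $s^e$ in $g_x(s)^d$, for $0\le d,e\le8$. These matrices are lower triangular, and $R(xx')=R(x)R(x')$. For $23\nmid n$ put
$$B(n)=\frac12\sum_{x\in\mathfrak O,\ \mathrm n(x)=n}R(x).$$

For all $a$ and $s$, the eighth power of $a(zs+w)+\bar z-23\bar ws$ is killed by the Laplacian $23\partial_z\partial_{\bar z}+\partial_w\partial_{\bar w}$. Hence the coefficient $p_{de}$ of $s^e$ in
$$(zs+w)^d(\bar z-23\bar ws)^{8-d}$$
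is spherical of degree 8. Since $\chi(x)\bar z^8\equiv z^{176+184}\equiv\mathrm n(x)^{15}$, we obtain
$$a_n(\vartheta(\mathfrak O,p_{de}))\equiv2n^{15}B(n)_{de}\bmod 23A .$$
A minor which is nonzero modulo 23 is nonzero. So it suffices to show that the functions $B_{de}\colon n\mapsto B(n)_{de}$ span an $\mathbb F$-space of dimension at least 17.

This span is unaffected by an affine change of the variable $s$. From now on we compute over $\mathbb F$ and take all matrices with respect to $y=10s+1$. For $x=\alpha+\beta$ with $X+6Y\ne0$ we then have
$$g_x(y)=\zeta y+(1-\zeta)y_\beta+\frac{10x_1}{\bar z},\qquad\zeta=\frac z{\bar z},\qquad y_\beta=\frac{6(X+Y)}{X+6Y}.\tag{3}$$
For $\beta=\beta_2,\beta_3,\beta_4,\beta_6,\beta_9$ the centre $y_\beta$ equals $6,1,0,5,10$, respectively.

*Step 2: the generating function of the $B(2^a)$.* Let $J\subset\mathfrak O$ be a left ideal whose norm $N_J$ is a power of 2. Put
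$$G_J=\frac12\sum_{a\ge0}t^{a+1}\sum_{x\in J,\ \mathrm n(x)=2^aN_J}R(x),\qquad\lambda=2t+\frac1t .$$
Then $G:=G_{\mathfrak O}=\sum_aB(2^a)t^{a+1}$. If $Jx$ is another such ideal, then $G_{Jx}=G_JR(x)$.

The module $J/2J$ is free of rank one over $\mathfrak O/2\mathfrak O\cong M_2(\mathbb F_2)$, and $\mathrm n/N_J$ reduces to the determinant. So there are three left ideals strictly between $2J$ and $J$, which we call the *neighbours* of $J$. An element $x\in J$ with $\mathrm n(x)/N_J$ even lies in exactly one of them, unless it lies in $2J$ and hence in all three. This gives
$$\lambda G_J=\sum_{J'\text{ neighbour of }J}G_{J'}+\frac12\sum_{\mathfrak Ox=J}R(x).\tag{4}$$

By the list (2), the only units of $\mathfrak O$ are $\pm1$. So a principal ideal $J$ satisfies $Jx=J$ only for $x=\pm1$. Put $i=\beta_4/2$, so that $i^2=-1$. The elements $2i$ and $2\omega=\beta_3-1$ of $\mathfrak O$ have norm 4 and do not lie in $2\mathfrak O$. Hence
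$$J_1=2\mathfrak O+2\mathfrak Oi,\qquad J_2=2\mathfrak O+2\mathfrak O\omega$$
are neighbours of $\mathfrak O$. They satisfy $J_1i=J_1$ and $J_2\omega=J_2$, so they are not principal. The neighbours of these three ideals are
$$J_1:\ \ 2\mathfrak O,\ 2\mathfrak Oi,\ J_1(1+i);\qquad J_2:\ \ 2\mathfrak O,\ 2\mathfrak O\omega,\ 2\mathfrak O\omega^2;\qquad\mathfrak O:\ \ \mathfrak O\beta_2,\ J_1,\ J_2 .$$
Indeed, each list consists of three distinct neighbours. For the last list, note that the first two show $J_1\ne J_2$.

With $\Omega=1+R(\omega)+R(\omega)^2$, equation (4) becomes
$$\lambda G_{J_1}=G(1+R(i))+G_{J_1}R(1+i),\qquad\lambda G_{J_2}=G\Omega,\qquad\lambda G=GR(\beta_2)+G_{J_1}+G_{J_2}+1 .$$
Therefore
$$G^{-1}=\lambda-R(\beta_2)-(1+R(i))(\lambda-R(1+i))^{-1}-\Omega/\lambda .$$

By (3), the element $\beta_2$ acts as $y\mapsto12-y$. The element $1+i$ multiplies $y$ by a square root of $-1$, and $i$ multiplies $y$ by $-1$. The matrix $\Omega$ sends $y^d$ to $3\sum_{3\mid e}\binom de(y-1)^e$. So $G^{-1}=D-U$, where $D$ is diagonal with entries
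$$D_d=\lambda-(-1)^d-[2\mid d]\,\frac2{\lambda-(-1)^{d/2}}-[3\mid d]\,\frac3\lambda ,$$
a bracket being 1 if its condition holds and 0 otherwise. The matrix $U$ is strictly lower triangular, and the binomial theorem gives
$$\begin{gathered}U_{10}=12+\tfrac3\lambda,\quad U_{21}=-24,\quad U_{32}=36-\tfrac9\lambda,\quad U_{54}=60,\quad U_{65}=-6U_{10},\\ U_{76}=7U_{10},\quad U_{87}=-96,\quad U_{20}=144+\tfrac3\lambda,\quad U_{75}=-126\big(24+\tfrac1\lambda\big).\end{gathered}$$
The entries of $G$ near the diagonal are
$$\begin{gathered}G_{dd}=\frac1{D_d},\qquad G_{d,d-1}=\frac{U_{d,d-1}}{D_dD_{d-1}},\\ G_{d,d-2}=\frac1{D_dD_{d-2}}\Big(U_{d,d-2}+\frac{U_{d,d-1}U_{d-1,d-2}}{D_{d-1}}\Big).\end{gathered}\tag{5}$$

*Step 3: thirteen functions independent on the powers of 2.* Let $P_d$ be the numerator of $D_d$. Formula (5) gives the following entries, up to nonzero constant factors.

| polynomial | roots in $\mathbb F_{23}$ | entries of $G$ |
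|---|---|---|
| $P_1=\lambda+1$ | $-1$ | $G_{11}\sim\frac1{P_1}$ |
| $P_2=\lambda^2-3$ | $7,-7$ | $G_{22}\sim\frac{\lambda+1}{P_2}$, $\ G_{21}\sim\frac1{P_2}$ |
| $P_3=\lambda^2+\lambda-3$ | $8,-9$ | $G_{33}\sim\frac\lambda{P_3}$, $\ G_{32}\sim\frac{(4\lambda-1)(\lambda+1)}{P_2P_3}$ |
| $P_4=\lambda^2-2\lambda-1$ | $6,-4$ | $G_{44}\sim\frac{\lambda-1}{P_4}$, $\ G_{54}\sim\frac{\lambda-1}{P_1P_4}$ |
| $P_6=\lambda^3-6\lambda-3$ | $5,5,-10$ | $G_{66}\sim\frac{\lambda(\lambda+1)}{P_6}$, $\ G_{65}\sim\frac{4\lambda+1}{P_6}$, $\ G_{75}\sim\frac{\lambda^2+2\lambda-5}{P_1P_6}$ |
| $P_0=(\lambda-3)(\lambda^2+\lambda-1)$ | $3$ | $G_{00}\sim\frac{\lambda(\lambda-1)}{P_0}$, $\ G_{10}\sim\frac{(4\lambda+1)(\lambda-1)}{P_1P_0}$, $\ G_{20}\sim\frac{\lambda(2\lambda-1)(\lambda-1)}{P_2P_0}$ |

The six polynomials are pairwise coprime, and none occurs in a denominator above its own row. It is thus enough to show that, in each row, the polar parts at the row's own polynomial $P$ are independent.

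Multiply each row by its common denominator and reduce modulo $P$. In the rows of $P_4$ and $P_0$ first cancel the factor $\lambda-1$, which is prime to $P$. The results are:

| $P$ | remainders | determinant of coefficients |
|---|---|---|
| $P_1$ | $1$ | $1$ |
| $P_2$, $P_4$ | $\lambda+1,\quad1$ | $1$ |
| $P_3$ | $\lambda-3,\quad-\lambda+11$ | $8$ |
| $P_6$ | $2\lambda^2+7\lambda+3,\quad4\lambda^2+5\lambda+1,\quad\lambda^2+2\lambda-5$ | $102$ |
| $P_0$ | $7\lambda^2+6\lambda-9,\quad9\lambda^2+4\lambda-15,\quad5\lambda^2+7\lambda-6$ | $54$ |

No determinant is divisible by 23. So the thirteen corresponding functions $B_{de}$ are independent on the powers of 2.

*Step 4: four further functions.* We have $D_1=D_5=D_7$, $D_4=D_8$ and $U_{54}/5=-U_{87}/8$. By (5), the functions
$$f_1=B_{11}-B_{55},\qquad f_2=B_{44}-B_{88},\qquad f_3=B_{55}-B_{77},\qquad f_4=\tfrac15B_{54}+\tfrac18B_{87}$$
therefore vanish on all powers of 2. It remains to show that they are independent.

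Let $n\in\{3,5,7,10\}$. For an element $\alpha+\beta$ of norm $n$ put $\psi_d=\zeta^d+\zeta^{-d}$. Then
$$\psi_1=\frac{4x_0^2}n-2,\qquad\psi_{d+1}=\psi_1\psi_d-\psi_{d-1},\qquad\psi_{12-d}=\Big(\frac n{23}\Big)\psi_d ,$$
the last because $\zeta^{12}=z^{-264}=n^{-11}$.

Changing the sign of $\beta$ inverts $\zeta$. In $B(n)_{d,d-1}$ the terms of (3) containing $x_1$ cancel between $\alpha$ and $\bar\alpha$. So each set of four elements $\pm\alpha\pm\beta$ contributes $\psi_d$ to $B(n)_{dd}$ and $d\,y_\beta(\psi_{d-1}-\psi_d)$ to $B(n)_{d,d-1}$. The contributions are halved if $\alpha=0$.

Since 3 is a square modulo 23, we get $f_2(3)=f_3(3)=f_4(3)=0$. The elements $\pm\beta_3$ have $\zeta=-1$ and contribute nothing to $f_1(3)$. The elements $\pm1\pm\beta_2$ have $\psi_1=7$ and $\psi_5=-7$. Hence $f_1(3)=14\ne0$.

The numbers $5,7,10$ are nonsquares. For them $\frac12(f_2,f_3,f_4)$ is the sum of the triples $(\psi_4,\psi_5,y_\beta(\psi_4-\psi_5))$. By the list (2) these triples are as follows, a row with $\pm$ counting twice.

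| $n$ | $\alpha+\beta$ | $\psi_1$ | $\psi_4$ | $\psi_5$ | $y_\beta(\psi_4-\psi_5)$ |
|---|---|---|---|---|---|
| 5 | $1+\beta_4$ | $8$ | $1$ | $3$ | $0$ |
| 7 | $1+\beta_6$ | $-8$ | $1$ | $-3$ | $-3$ |
| 7 | $2+\beta_3$ | $-3$ | $1$ | $-8$ | $9$ |
| 10 | $1+\beta_9$ | $3$ | $1$ | $8$ | $-1$ |
| 10 | $2+\beta_6$ | $-5$ | $-2$ | $5$ | $11$ |
| 10 | $\frac{1\pm j}2+\beta_4$ | $5$ | $-2$ | $-5$ | $0$ |
| 10 | $\frac{3\pm j}2+\beta_2$ | $-8$ | $1$ | $-3$ | $1$ |

The sums for $n=5,7,10$ are $(1,3,0)$, $(2,-11,6)$ and $(-3,-3,12)$. Their determinant is $-240$, which is not divisible by 23. So $f_1,\dots,f_4$ are independent. Together with Step 3 this gives 17 independent functions. □

## 5. Comparison to the original formulation and to other work

Parts (1) and (2) of the theorem are the main theorem of [E-S2, §4]. Part (3) contains the statement obtained there by computer. Our formulation differs from the arXiv version of [E-S2] in two respects.

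First, the ideal for $l=17$ appears there as $\mathfrak O\mathfrak p$. From $3u\bar{\mathfrak p}=3\mathfrak pu\subset3\mathfrak O$ we get $3u\in\mathfrak O\mathfrak p$. So this ideal contains all six elements $\pm3u\omega^a$ of norm 3 in $\mathfrak O$, and $\chi=1$ on them. Hence $\theta(\tau;\mathfrak O\mathfrak p,1)$ has $a_1=6(\varepsilon+\bar\varepsilon)\ne0$, and the ideal must be read as $\mathfrak O\bar{\mathfrak p}$.

Second, it is asserted there that changing $c_0$ only multiplies $\theta$ by a scalar. In fact, for $l=11$ and $\varepsilon=1$ no polynomial satisfies part (1). To see this, write $x=(x_0+x_1j)+(x_2+x_3j)i$ and put $(y_0,y_1,y_2,y_3)=(x_0^2,11x_1^2,x_2^2,11x_3^2)$. Both $\mathfrak O$ and $\chi+\bar\chi$ are invariant under all sign changes of the coordinates and under $(x_0,x_1)\leftrightarrow(x_2,x_3)$. Averaging over this group does not change $\theta$, so we may assume
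$$p=b_1(y_0^2+y_2^2)+b_2y_0y_2+b_3(y_0y_1+y_2y_3)+b_4(y_0y_3+y_1y_2)+b_5(y_1^2+y_3^2)+b_6y_1y_3 .$$
This polynomial is spherical if and only if
$$6b_1+b_2+b_3+b_4=0,\qquad b_3+b_4+6b_5+b_6=0 .$$
The orbits of nonzero elements of norm at most 4 are represented by $1$, $1+i$, $\frac{1+j}2$, $2$ and $\frac{1+j}2+i$. The conditions $a_1=\dots=a_4=0$ give in turn $b_1=0$, $b_2=0$, $b_3+11b_5=0$ and $b_4=0$. Hence $p=0$.

The original theorem can thus hold only for a suitable choice of $c_0$, and in this sense we have proved it for all five models. For $l=5,11,17$ we have determined exactly which choices work. For $l=23$ every $c_0$ with $\chi(c_0)\ne1$ works, and we have not decided whether the others do.

The series, the representation $\rho_l$, the derivation of modularity from the Weil representation and the rationality argument are taken from [E-S2]. The other tools are also familiar. The pairing lemma is an instance of the easy direction of Borcherds' duality criterion [B]. Equation (4) is the Hecke recursion for Brandt matrices [E], applied to a neighbour graph as in Mestre's method [Me]. Quaternionic modular forms modulo the ramified prime were studied by Serre [Se].

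We know of no earlier proof of the theorem which avoids the computer. The solutions of Eichler's basis problem in [E], [H-P-S] and [Ma] use theta series from all ideal classes, and rest on trace formulas or the Jacquet–Langlands correspondence. Müller's solution for Weil representations [Mü] uses a whole genus of lattices of rank greater than 6. These results do not assert that one prescribed lattice of rank 4 suffices. Conformal characters can also be described by product formulas, see [E-S3] and [K-W], but these do not provide quaternary theta series.
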